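\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}

\begin{document}
\title{Logarithmically many reflections of domain walls in a two-species exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A domain wall in an open driven system with two conservation laws is expected to bounce between the boundaries indefinitely. We prove this for the stochastic dynamics of a two-species exclusion process with six boundary rates, in a low density regime that includes the bridge model. The reflection maps are constructed from the microscopic rates. They are strictly monotone exactly when the boundaries distinguish the species. If both do, a chain of $N$ sites shows of order $\log N$ distinct reflections, and its mixing time is of order $N\log N$. Otherwise the mixing time is of order $N$, as for one species.
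\end{abstract}
\maketitle

\section{Introduction}

The bulk state of a driven diffusive system is selected by its boundaries \cite{Krug}. For one species the selection is carried out by a moving domain wall \cite{Kolo}, and the hydrodynamic description is rigorous \cite{Baha}. In the low and high density phases of the asymmetric exclusion process the wall is absorbed at a boundary, and the mixing time is of the order of the length $N$ \cite{GNS,ES}. In part of these phases this is also known when a fixed number of second class particles is added \cite{SY}.

Popkov \cite{Pop} found different behaviour with two conservation laws. A wall reaching one boundary launches a weaker wall towards the other, and the process repeats. He described it by reflection maps, and predicted infinitely many reflections and an exponential relaxation with characteristic time proportional to $N$. The picture was applied to a bridge system in \cite{PS} and to boundary driven phase transitions in \cite{PSal}. Stationary states of multi-species models have since been obtained from Riemann problems \cite{CZ,SZ}. In these works the effect of a boundary is inferred from simulations, factorized equations or a postulated selection rule. We know of no proof of infinite reflections for a stochastic model, nor of a result on how many of them survive the noise in a finite system.

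Here we settle both questions for the two-species totally asymmetric exclusion process at low densities. Each boundary has an exact, continuously differentiable reflection map, whose slope vanishes only if the boundary is colour-blind (Theorem 1). The densities of successive reflected waves follow the iterates of these maps with error $O(N^{-1/25})$, so that of order $\log N$ reflections are resolved (Theorem 2). The mixing time is of order $N\log N$ if neither boundary is colour-blind, and of order $N$ otherwise (Theorem 3). The model is not the two-chain model of \cite{Pop}, whose bulk interaction our method does not cover.

We use backward paths for the height function \cite{Sep,BF} and the comparison of crossing paths with those of stationary processes \cite{BCS,CP}. Paths that cling to a boundary were used for one species in \cite{ES}. What has to be added is control of an entrance driven by the other species, with errors that do not deteriorate from one reflection to the next.

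Section II defines the model. Section III treats the passage of a wave through the bulk. Section IV constructs the reflection maps, iterates them and determines the mixing time. The estimates for stationary one-species processes are in the Appendix.

\section{The model}

Each of the sites $1,\dots,N$ is in one of the states $+,0,-$. On every bond the exchanges
\[ +0\to0+,\qquad 0-\to-0,\qquad +-\to-+ \]
occur with rate $1$. At the boundaries,
\[
\begin{array}{llll}
\text{site }1: & 0\xrightarrow{\alpha_+}+, & -\xrightarrow{\gamma_+}+, & -\xrightarrow{\beta_--\gamma_+}0,\\
\text{site }N: & 0\xrightarrow{\alpha_-}-, & +\xrightarrow{\gamma_-}-, & +\xrightarrow{\beta_+-\gamma_-}0 .
\end{array}
\]
Thus $\beta_\pm$ is the total exit rate of species $\pm$. We assume $\alpha_\pm>0$, $\gamma_\pm\ge0$ and
\begin{equation}\label{ld}
\max(\alpha_+,\alpha_-,\gamma_+,\gamma_-)<m:=\min(1/2,\beta_+,\beta_-).
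\end{equation}
We fix $a<a'<m$ with $a$ larger than the left side of (\ref{ld}). A boundary is \emph{colour-blind} if its rates $\alpha$ and $\gamma$ are equal. The symmetric case with $\gamma_\pm=0$ is the bridge model with equal exchange rates \cite{EFGM}. Other choices of rates were studied in \cite{ALS}.

As in \cite{EFGM}, we view each species as a one-species process, called its \emph{lane}. Its occupation numbers $\eta^\pm_x$ are numbered from entrance to exit. Bond $x$ of a lane joins $x$ and $x+1$; bond $0$ is the entrance and bond $N$ the exit.

Every bulk bond carries a Poisson clock of rate $1$, shared by both lanes. The left boundary carries a clock of rate $\beta_-$, whose rings have marks uniform in $[0,\beta_-]$. Every ring removes a $-$ particle from site $1$. The rings with mark at most $a$ form the \emph{entrance clock} of the $+$ lane. Such a ring is an \emph{attempt} if its mark is at most $\gamma_+$ when $\eta^-_N=1$, and at most $\alpha_+$ when $\eta_N^-=0$. An attempt fills site $1$ of the $+$ lane. The right boundary is treated symmetrically. Given the clocks, the lanes interact only through the choice of attempts.

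Put
\[ q(b)=b(1-b),\qquad \rho(j)=\tfrac12\bigl(1-\sqrt{1-4j}\bigr),\qquad T(j)=\rho'(j)=(1-4j)^{-1/2}. \]
Constants $C,c>0$ do not depend on $N$. An event holds \emph{with overwhelming probability} (w.o.p.) if its failure probability decays faster than any power of $N$.

Consider a stationary lane of length $M$ with exit rate $\beta$ and Poisson attempts of rate $b=\rho(j)<\min(1/2,\beta)$. We use two consequences of its exact solution \cite{DEHP,SD,Lig}, uniform for $b$ in compact subsets of this range (see the Appendix).

\begin{itemize}
\item[(S1)] The current is $j+O(e^{-cM})$, and $\sum_x|\langle\eta_x\rangle-b|=O(1)$.
\item[(S2)] Seen from the exit, the law converges as $M\to\infty$ to a stationary measure $\nu_j$ of the half-line. The error on the last $\ell$ sites is at most $e^{C\ell^2-cM}$. Local probabilities under $\nu_j$ are polynomials in $j$. For $0\le j<j'\le q(a')$ the two half-line processes have a stationary ordered coupling. In it they differ at any given site with probability at most $C(j'-j)$, and at the exit site with probability $(j'-j)/\beta$.
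\end{itemize}

\section{Hydrodynamic limit}

On the Euler scale a lane obeys $\partial_t\rho+\partial_xq(\rho)=0$, and a current $j$ crosses a unit distance in time $T(j)$. We need a quantitative version of this that holds whatever the mechanism of the entries.

For a lane of length $M$, let the height $H_x$ increase by one whenever a particle crosses bond $x$, with $\eta_x=H_{x-1}-H_x$. A bulk ring replaces $H_x$ by $\min(H_{x-1},H_{x+1}+1)$. An exit ring replaces $H_M$ by $H_{M-1}$, and an attempt replaces $H_0$ by $H_1+1$.

A \emph{path} runs backwards in time on the bonds $0,\dots,M$. It waits until its bond rings and then steps to a neighbouring bond. At an entrance ring that is not an attempt it may also stay. Its \emph{cost} is the number of its steps $x\to x+1$. By induction on the rings,
\begin{equation}\label{var}
H_x(t)=\min_{\pi\ \text{from}\ (x,t)}\bigl[\operatorname{cost}(\pi)+H_{\pi(s)}(s)\bigr],\qquad s<t .
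\end{equation}
Minimizers are called geodesics. By (\ref{var}), the evolution is monotone in the initial heights and contracts their maximal difference. An additional attempt raises each later height by $0$ or $1$.

Two bonds of a lane never ring together, so paths cannot exchange order without meeting. Suppose a geodesic of $\eta$ from $(x-1,t)$ meets a geodesic of $\eta'$ from $(x,t)$, and that up to the meeting both are paths for both lanes. Exchanging these portions in (\ref{var}) gives
\begin{equation}\label{cross}
\eta_x(t)\ge\eta'_x(t).
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{Start a lane with Poisson attempts of rate $b\in(0,m)$ from the flat heights $H_y(0)=-\lfloor by\rfloor$. For $t\le M^2$ and $u\ge C\sqrt M$,}
\[ \Prob\bigl(|H_x(t)-q(b)t+bx|>u\bigr)\le2e^{-cu^2/(t+u)} . \]

The proof is in the Appendix.

Say that a configuration has \emph{excess at most $K$} if $\sum_{x\le y}\eta_x\le a'y+K$ for all $y$. Fix $\eps>0$ with $4\eps<q(a')-q(a)$.

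\medskip\noindent\textbf{Lemma 2.} \emph{Let $\eps\ell\le M\le\infty$. Outside an event of probability $Ce^{-c\ell}$, determined by the clocks during $[s,s+\ell+1]$, the following hold for every choice of attempts and all $t\in[s+\ell,s+\ell+1]$.}
\begin{itemize}
\item[(i)] \emph{$H_0(t)-H_0(s)\le(q(a)+\eps)\ell$ for every initial configuration.}
\item[(ii)] \emph{A path from $(x,t)$, $x\le\eps\ell$, to $(y,s)$ that avoids bond $0$ costs at least $a'y+(q(a')-2\eps)\ell$.}
\item[(iii)] \emph{Two lanes with the same attempts and with excess at most $\eps\ell$ at time $s$ agree at time $t$ on the sites $x\le\eps\ell$.}
\end{itemize}

\emph{Proof.} (i) Restrict (\ref{var}) to paths that step at all entrance rings and stay within $[0,M']$, where $M'=\lfloor\eps\ell/2\rfloor$. These are the paths of a lane of length $M'$ with entrance rate $a$ and exit rate $1$. Since $H_y(s)\le H_0(s)$, the increment of $H_0$ is at most $aM'$ plus the height of that lane started flat. Apply Lemma 1.

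(ii) Such paths reach bond $3\ell$ with probability at most $Ce^{-c\ell}$, so we may take $M\le3\ell$. They are also paths of a lane with entrance rate $a'$, started flat at time $s$. Their cost is thus at least $\lfloor a'y\rfloor$ plus the height of that lane at $(x,t)$. Apply Lemma 1.

(iii) A geodesic from $(x,t)$ avoiding bond $0$ would give $H_x(t)\ge H_0(s)+(q(a')-3\eps)\ell$ by (ii). This contradicts (i), since $H_x\le H_0$. So every geodesic from $(x,t)$ visits bond $0$, and hence meets every path from $(x-1,t)$. Apply (\ref{cross}) in both directions. $\square$

\medskip
Taking $\ell=M/\eps$ shows that a lane forgets its initial state in time $O(M)$, except with probability $Ce^{-cM}$. The same argument applies to any entrance rate in $(0,m)$.

Let $\zeta^j$, with heights $H^j$, be the stationary lane with the given bulk and exit clocks and its own Poisson attempts of rate $\rho(j)$. Here $j$ is rounded to a multiple of $1/N$, which does not matter at our accuracy. Since $\zeta^j$ merges with a lane started flat, Lemma 1 gives, for $N^{3/4}\le M\le N$ and w.o.p.,
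\begin{equation}\label{flat}
\bigl|H^j_x(t)-H^j_y(s)-j(t-s)+\rho(j)(x-y)\bigr|\le\sqrt M\log^2M .
\end{equation}
This holds simultaneously for all $x,y$, all $j$ in a compact subset of $(0,q(m))$, and all $|s|,|t|\le 2N^2$ with $|t-s|\le CM$.

Fix a tolerance $\Delta$ between $\sqrt M\log^2M$ and $M^{0.99}$, and put $\delta=\sqrt{\Delta/M}$. With the constant $A$ of the next lemma, say that the \emph{inflow lies in $[j_1,j_2]$} on a time interval if
\[ j_1(t-s)-\Delta\le H_0(t)-H_0(s)\le j_2(t-s)+\Delta \]
for all $s<t$ in it with $t-s\le AM$.

\medskip\noindent\textbf{Lemma 3.} \emph{Fix $\theta>0$ and a compact interval $J\subset(0,q(m))$. There are $A\ge1$ and $C$ such that w.o.p. the following holds for all $x\ge\theta M$, all $|t|\le N^2$ and every lane $\eta$, which may be the last $M$ sites of a longer lane. Suppose the inflow lies in $[j_1,j_2]\subset J$ on $[t-AM,t-x/2]$, and in $[j_3,j_4]\subset[j_1,j_2]$ on the window}
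\[ I=[\,t-xT(j_2)-C\delta M,\ t-xT(j_1)+C\delta M\,]. \]
\emph{Then $\zeta_x^{j_3-C\delta}(t)\le\eta_x(t)\le\zeta_x^{j_4+C\delta}(t)$.}

\emph{Proof.} The \emph{foot} of a geodesic from $(x,t)$ is the time at which it first reaches bond $0$. W.o.p. no path does so in less than $x/2$ units of time. The path that always steps left costs nothing, so
\[ H_x(t)\le H_0(t-x/2)\le H_0(t-AM)+j_2AM+\Delta . \]
Fix $j'\in(\max J,q(m))$. By (\ref{flat}), a path avoiding bond $0$ during $[t-AM,t]$ costs at least $j'AM-M-\Delta$, and it ends at a height at least $H_0(t-AM)-M$. For large $A$ it is not a geodesic. So all feet lie in $[t-AM,t-x/2]$, and the same holds for the lanes $\zeta^j$ used below.

Let $\sigma$ and $\sigma_j$ be feet for $\eta$ and $\zeta^j$. Down to its foot, a geodesic of one lane is a path for every other lane. Testing the geodesic of $\zeta^j$ in $\zeta^{j'}$ gives, by (\ref{flat}),
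\[ (j'-j)(t-\sigma_j)\le(\rho(j')-\rho(j))x+2\Delta . \]
With $j'=j\pm\delta$ this yields
\begin{equation}\label{foot}
\sigma_j=t-xT(j)+O(\delta M).
\end{equation}
Testing the geodesics of $\eta$ and $\zeta^j$ in each other's lane gives
\[ H_0(\sigma)-H_0(\sigma_j)\le H_0^j(\sigma)-H^j_0(\sigma_j)\le j(\sigma-\sigma_j)+\Delta . \]
Hence $\sigma\le\sigma_j+2\delta M$ if the inflow between these two times is at least $j+\delta$. Likewise $\sigma\ge\sigma_j-2\delta M$ if it is at most $j-\delta$.

The choices $j=j_1-\delta$ and $j=j_2+\delta$ show that $\sigma\in I$. The choices $j=j_3-\delta$ and $j=j_4+\delta$ then involve only times in $I$, and give
\[ t-xT(j_4)-O(\delta M)\le\sigma\le t-xT(j_3)+O(\delta M). \]
The same bounds hold for geodesics from $(x-1,t)$.

Now $T'\ge2$ and $x\ge\theta M$. By (\ref{foot}), for large $C$ the geodesic of $\zeta^{j_3-C\delta}$ from $(x,t)$ reaches bond $0$ before that of $\eta$ from $(x-1,t)$ does. They therefore meet in the bulk, and (\ref{cross}) gives the lower bound. The upper bound follows with the roles exchanged. $\square$

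\section{Reflection maps}

If both boundaries are colour-blind, each lane has Poisson attempts and relaxes in one passage. In general, the current arriving at a boundary changes the current that the boundary emits. We first determine this dependence and then iterate it.

\subsection{One boundary}

Take the left boundary on the half-line and write $\alpha=\alpha_+$, $\gamma=\gamma_+$, $\beta=\beta_-$. Let the $-$ particles be stationary with law $\nu_j$. Let $\eta^{(s)}$ be the $+$ lane started empty at time $-s$.

At time $-s$ the lane $\eta^{(s+1)}$ has at most a Poisson number of particles. By Lemma 2(iii), $\eta^{(s)}$ and $\eta^{(s+1)}$ agree at time $0$ on the sites $x\le\eps(s-1)$, outside an event $B_s$ with $\Prob(B_s)\le Ce^{-cs}$. This event is determined by the clocks during $[-s-1,0]$. So the limit $s\to\infty$ exists. Let $p(j)$ be the limiting probability of a $+$ particle at site $1$. A $-$ particle is there with probability $j/\beta$, so the emitted current is
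\begin{equation}\label{Phi}
\Phi_+(j)=\gamma\frac j\beta+\alpha\Bigl(1-\frac j\beta-p(j)\Bigr).
\end{equation}
This is the left reflection map. The right reflection map $\Phi_-$ is defined symmetrically.

\medskip\noindent\textbf{Theorem 1.} \emph{The maps $\Phi_\pm$ are continuously differentiable on $[0,q(a')]$. The derivative $\Phi_\pm'$ has the sign of $\gamma_\pm-\alpha_\pm$, and}
\[ c\,|\gamma_\pm-\alpha_\pm|\le|\Phi_\pm'|\le|\gamma_\pm-\alpha_\pm|/\beta_\mp<1 . \]

\emph{Proof.} Couple the $-$ processes with currents $j<j'$ as in (S2). Let $R_s$ be the number of sites whose state at time $-s$ can influence site $1$ by time $0$. It depends only on the clocks and is dominated by $1$ plus a Poisson variable of mean $s$. These clocks are independent of the configurations at time $-s$. So for any event $G$ determined by the clocks during $[-s,0]$,
\begin{equation}\label{palm}
\Prob\bigl(G;\ \text{the two processes differ at site 1 at some time in }[-s,0]\bigr)\le C(j'-j)\,\Exp[R_s;G].
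\end{equation}

\emph{Smoothness.} Write
\[ p=\sum_{s\ge0}\sum_{n\ge1}\Exp\bigl[\eta_1^{(s+1)}(0)-\eta^{(s)}_1(0);\,R_{s+1}=n\bigr]. \]
Each term is the $\nu_j$-average of a function of $n$ sites, hence a polynomial in $j$. By (\ref{palm}) its derivative is at most $Cn\,\Prob(B_s,R_{s+1}=n)$ in absolute value. These bounds are summable by the Cauchy--Schwarz inequality. So $p$ and $\Phi_+$ are continuously differentiable.

\emph{Upper bound.} The attempts produced by the two $-$ processes are nested. More attempts give both more particles and more entries. Thus $p(j')-p(j)$ and $\Phi_+(j')-\Phi_+(j)$ both have the sign of $\gamma-\alpha$. By (\ref{Phi}),
\[ |\Phi_+(j')-\Phi_+(j)|+\alpha|p(j')-p(j)|=|\gamma-\alpha|(j'-j)/\beta . \]

\emph{Lower bound.} Let $\xi^{(s)}$ be the lane started empty at $-s$ in which all entrance rings are attempts. It increases to a stationary lane $\xi$, dominated by the Bernoulli measure of density $a$. Call a time \emph{good} if $\xi$ then has excess at most $K$.

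Let $G_s$ be the event that $s$ is the first integer for which $\xi^{(s)}(0)$ has excess above $K$. Bernoulli domination gives $\Prob(G_s)\le Ce^{-cK}$. Also $\Prob(G_s)\le Ce^{-cs}$, since on $G_s$ either $B_{s-1}$ occurs or the excess is attained at some $y>\eps(s-2)$. Summing (\ref{palm}) over $s$, the probability that the $-$ processes differ at site $1$ at a bad time is at most $Ce^{-cK}(j'-j)$. We can therefore fix $K$, independent of $j$ and $j'$, such that
\begin{equation}\label{good}
\Prob(\text{the $-$ processes differ at site 1, and the time is good})\ge(j'-j)/(2\beta).
\end{equation}

Start both $+$ lanes empty at time $0$ and run them until time $t$. Pass from the smaller set of attempts to the larger by adding the missing ones, latest first. When the attempt at time $u$ is added, the lane just before $u$ is the smaller $+$ lane. Its site $1$ is empty, because one of the two copies has a $-$ particle there. The added attempt raises $H_0(u)$ by one. It raises $H_0(t)$ by one if, before the addition, every geodesic from $(0,t)$ is on bond $0$ at time $u$.

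Suppose $u$ is good, and take an integer $S\ge K/\eps$. Consider the event that:
\begin{itemize}
\item the entrance clock is silent during $(u,u+S]$;
\item Lemma 2(ii) holds from time $u$, and Lemma 2(i) holds from time $u+S$, for all integers $\ell\ge S$.
\end{itemize}
The two requirements are independent of each other and of the past. For large $S$ the event has probability at least $e^{-aS}/2$.

On this event, suppose a geodesic ends at $(y,u)$ with $y\ge1$, and let $u+w$ be the earliest time at which it is on bond $0$. It costs at least $y$, and $H_y(u)\ge H_0(u)-(y-1)$. So $H_0(u+w)>H_0(u)$, which forces $w>S$. With $\ell<w\le\ell+1$, (ii) and the excess bound give
\[ H_0(u+w)\ge H_0(u)+(q(a')-3\eps)\ell , \]
contradicting (i). So on this event the added attempt raises $H_0(t)$.

Missing attempts occur at rate $|\gamma-\alpha|$ while the $-$ processes differ at site $1$. Take expectations, use (\ref{good}), divide by $t$ and let $t\to\infty$. This gives
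\[ |\Phi_+(j')-\Phi_+(j)|\ge\frac{e^{-aS}}{4\beta}|\gamma-\alpha|(j'-j).\qquad\square \]

Lemma 2(i) holds for every admissible $a$ and $\eps$, so $\Phi_\pm<q(a)$. Also $\Phi_\pm>0$ on $[0,q(a)]$. Indeed $\Phi_\pm(0)\ge q(\alpha_\pm)$, and a decreasing $\Phi_\pm$ is strictly decreasing and nonnegative on $[0,q(a')]$.

\subsection{Two boundaries}

By Theorem 1 the equations $j^+=\Phi_+(j^-)$, $j^-=\Phi_-(j^+)$ have a unique solution. Define the round trip time and the round trip reflection coefficient by
\[ \tau=T(j^+)+T(j^-),\qquad r=\Phi_+'(j^-)\,\Phi_-'(j^+). \]
Then $|r|<1$, and $r$ has the sign of $(\gamma_+-\alpha_+)(\gamma_--\alpha_-)$. In particular, \emph{$r\ne0$ exactly when neither boundary is colour-blind}.

Following \cite{Pop}, we start from a homogeneous state that matches the left boundary. Choose $j_0\in(0,q(a)]$ and set
\[ j_{n+1}=\Phi_+(j_n)\quad(n\text{ even}),\qquad j_{n+1}=\Phi_-(j_n)\quad(n\text{ odd}). \]
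At negative times let the system be stationary with the colour-blind rates $\alpha_-=\gamma_-=\rho(j_0)$ and $\alpha_+=\gamma_+=\rho(j_1)$. At time $0$ switch to the true rates.

Wave $n$ belongs to the $-$ lane for even $n$ and to the $+$ lane for odd $n$. Let $T_n$ be $T(j^-)$ or $T(j^+)$ accordingly. Put $t_0=t_1=-\infty$, $t_2=0$ and $t_{n+1}=t_n+T_n$ for $n\ge2$. With space and time in units of $N$, the region of wave $n$ in its lane is
\[ \Omega_n=\{(x,t):\ \theta\le x\le1,\ t\ge0,\ \ t_n+\theta\le t-xT_n\le t_{n+2}-\theta\}. \]

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\theta>0$.}
\begin{itemize}
\item[(a)] \emph{There is $D_0>0$ such that, if $|j_0-j^-|\le D_0$, then w.o.p. the following holds for all $n\le\log^2N$ and all segments $[x,x']\times\{t\}\subset\Omega_n$. The number of particles of that lane between $xN$ and $x'N$ at time $tN$ is}
\[ \rho(j_n)(x'-x)N+O(N^{24/25}). \]
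\item[(b)] \emph{If $r>0$ and $j_0$ is arbitrary, then w.o.p., for all $k\le\log^2N$, $0\le t\le k$ and $\theta\le x<x'\le1$, the corresponding number of $-$ particles lies between $\rho(j_0)(x'-x)N$ and $\rho(j_{2k})(x'-x)N$, up to $O(N^{24/25})$.}
\item[(c)] \emph{If $r\neq0$ and $j_0\ne j^-$, then $j_{n+2}\ne j_n$ for all $n$. Both $|j_{n+2}-j_n|$ and the distance of $j_n$ from its limit are $|r|^{n/2+o(n)}$. If $r=0$, then $j_n$ equals its limit for all $n\ge2$.}
\end{itemize}

From now on $\Delta=N^{23/25}$ and $\delta=N^{-1/25}$. The compact interval $J\subset(0,q(a'))$ contains all $j_n$ and a neighbourhood of $j^\pm$ in its interior. We first show that the finite system obeys the half-line maps.

\medskip\noindent\textbf{Lemma 4.} \emph{W.o.p. the following holds for all $j\le j'$ in $J$ and all intervals $I\subset[0,N^2]$. If $\zeta_N^{j}\le\eta^\mp_N\le\zeta_N^{j'}$ throughout $I$, then the inflow of lane $\pm$ lies in $\Phi_\pm([j,j'])$ on $I$, even with tolerance $\Delta/2$.}

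\emph{Proof.} Consider the left boundary. Cut time into blocks $B$ of length $\Lambda=N^{5/6}$. For an occupation history $\omega$ of the exit site of the $-$ lane, let $W(\omega,B)$ be the number of entries into a half-line $+$ lane that starts the block empty and has the attempts generated by $\omega$. It is monotone in $\omega$. Changing $\omega$ during a set of times changes $W$ by at most the number of entrance rings in that set. W.o.p. this lane does not reach site $N/2$ within the block.

The true $+$ lane is dominated by the stationary lane in which all entrance rings are attempts. By (\ref{flat}) its excess is always at most $\sqrt N\log^2N$. By Lemma 2(iii), its number of entries in $B$ is therefore $W(\eta_N^-,B)+O(\sqrt N\log^2N)$. By monotonicity it remains to estimate sums of $W(\zeta^j_N,B)$ over at most $AN/\Lambda$ consecutive blocks.

Introduce short lanes of length $L=\lfloor N^{3/4}\rfloor$ on the last $L$ sites of the $-$ lane. They have their own Poisson attempts, and are restarted in every block from independent stationary configurations. By (\ref{flat}), the inflow of $\zeta^j$ into these sites is $j$, with tolerance $\sqrt N\log^2N$. Apply Lemma 3 with $M=L$. Apart from the first $AL$ time units of each block, $\zeta_N^j$ lies between the exit occupations of short lanes with currents $j\pm CN^{-1/8}\log N$. Replacing $\zeta^j$ by these lanes thus bounds each $W$ from both sides, with error $O(L)$.

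For a short lane with current $i$, the variables $W$ in different blocks are independent. Their mean is $\Phi_+(i)\Lambda+O(\ell)$, where $\ell=\log^2N$. Indeed, by Lemma 2(iii) and Bernoulli domination, the entrance rate at a time $u$ more than $\ell$ after the start of the block can be computed from a lane started empty at $u-\ell$. W.o.p. this involves only $2\ell$ sites of the short lane, where (S2) replaces its law by $\nu_i$.

Finally $W\le\Lambda$ w.o.p., so Hoeffding's inequality bounds the fluctuation of each sum by $\sqrt{N\Lambda}\log N$. Including incomplete blocks, the total error is of order
\[ NL/\Lambda+N^{7/8}\log N+\sqrt{N\Lambda}\log N+\Lambda=O(N^{11/12}\log N)=o(\Delta).\qquad\square \]

The tolerance in the conclusion of Lemma 4 does not depend on the earlier history. This is what allows an unbounded number of iterations.

\medskip
\emph{Proof of Theorem 2.} Part (c) follows because for $r\ne0$ the two compositions of $\Phi_+$ and $\Phi_-$ are injective $C^1$ contractions with slope $r$ at their fixed points. For $r=0$ one of the maps is constant.

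For (a), let $\kappa\in(0,1)$ bound both ratios $|\gamma_\pm-\alpha_\pm|/\beta_\mp$, and put $D=|j_0-j^-|$. We work on the events of Lemmas 3 and 4. Choose $C_1$ with $\kappa(C_1+C)\le C_1$, where $C$ is the constant of Lemma 3 for $x=N$. We claim that
\begin{equation}\label{env}
\text{the inflow of lane $\pm$ lies within }\kappa^kD+C_1\delta\text{ of }j^\pm
\end{equation}
at all times up to $N^2$ for $k=0$, and from time $(k-1)AN$ on for $k\ge1$.

For $k=0$ the claim holds at negative times by (\ref{flat}), with tolerance $\Delta/2$. Suppose it holds up to time $t\ge0$. Lemma 3, with $[j_3,j_4]=[j_1,j_2]$, bounds both exit occupations up to time $t+N/2$. Lemma 4 then places both inflows on $[0,t+N/2]$ within $\kappa(D+C_1\delta+C\delta)$ of $j^\pm$. Joining the intervals at time $0$ gives the claim up to $t+N/2$. The same two lemmas lead from $k$ to $k+1$.

Next we show that, for suitable $\theta_n$, the inflow of the lane of wave $n$ lies within $C_1\delta$ of $j_n$ on
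\[ I_n=[(t_n+\theta_n)N,\ (t_{n+2}-\theta_n)N]. \]
For $n=0$ this holds with $\theta_0=0$, and for $n=1$ it holds at negative times. Suppose it holds for $n$, and let $t\in I_{n+1}$, $t\ge0$. Then $t\ge(n-1)N$, so (\ref{env}) is available on $[t-AN,t]$ with some $k$ between $n/A-C$ and $n$. The window of Lemma 3 for $x=N$ thus lies within $C(\kappa^{n/A}D+\delta)N$ of $t-T_nN$. It is contained in $I_n$ if we set
\[ \theta_{n+1}=\theta_n+C(\kappa^{n/A}D+\delta). \]
The exit occupation at time $t$ then lies between those of $\zeta^{j_n\pm(C_1+C)\delta}$. Lemma 4 gives the statement for $n+1$.

We have $\theta_n\le C(D+n\delta)$. For small $D_0$ and large $N$, the window of every point of $\Omega_n$ therefore lies in $I_n$. Lemma 3 places the lane there between $\zeta^{j_n\pm C\delta}$, and (\ref{flat}) counts the particles.

For (b), repeat the induction in steps of $N/2$, keeping track of the range of currents. Up to time $(n-1)N/2$, the inflow of each lane lies within $C_1\delta$ of the smallest interval containing its currents $j_i$ with $i\le n$. The induction closes because $\Phi_\pm$ are monotone. For $r>0$ the sequence $j_{2k}$ is monotone. Take $n=2k+1$ and apply Lemma 3 and (\ref{flat}). $\square$

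\subsection{Mixing time}

Let $t_{\rm mix}$ be the first time at which the total variation distance from the stationary law, maximized over initial states, falls below a fixed level in $(0,1)$.

\medskip\noindent\textbf{Theorem 3.} \emph{Assume (\ref{ld}) and let $N$ be large. If neither boundary is colour-blind, then}
\[ \frac{\tau}{26\log(1/|r|)}\,N\log N\le t_{\rm mix}\le CN\log N . \]
\emph{If at least one is colour-blind, then $N/10\le t_{\rm mix}\le CN$.}

\emph{Proof.} Run two copies from arbitrary states with the same clocks, and put $u=N/\eps+1$. Let $X_\pm(t)$ be the expected number of rings in $[t,N^2]$ that are attempts for lane $\pm$ in exactly one copy.

While the copies differ at the exit site of the $-$ lane, such rings for the $+$ lane occur at rate $|\gamma_+-\alpha_+|$. Exits in exactly one copy then occur at rate $\beta_-$. So $X_+(t)$ is at most $\kappa$ times the expected number of these unshared exits in $[t,N^2]$.

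Start an auxiliary $-$ lane at time $t-u$ from the state of the first copy, with the attempts of the second. By Lemma 2(iii) it equals the lane of the second copy from time $t$ on, except with probability $Ce^{-cN}$. Its number of disagreements with the first copy starts at zero. It grows only at unshared attempts, by at most one, and drops by one at each unshared exit. Hence
\[ X_\pm(t)\le\kappa X_\mp(t-u)+Ce^{-cN}. \]
Since $X_\pm\le N^2$, we get $X_\pm(ku)=O(1/N)$ for $k=\lceil3\log N/\log(1/\kappa)\rceil$. By Lemma 2(iii) the copies coincide at time $(k+1)u$ with probability $1-O(1/N)$. This proves the general upper bound and the uniqueness of the stationary law.

If one boundary is colour-blind, the lane entering there has the same attempts in both copies. W.o.p. it merges by time $u$, and the other lane by time $2u$.

For the lower bound $N/10$, start with $+$ particles on all sites. W.o.p. the left half is still full at time $N/10$. In the stationary state the $+$ lane is dominated by $\zeta^{q(a)}$, whose density is $a<1/2$.

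Now let $r\ne0$. First take $j_0=j^-$. By (\ref{env}) and Lemma 3, the $-$ density on the downstream half of its lane at time $N^{3/2}$ is $\rho(j^-)+O(\delta)$ w.o.p. By the upper bound, the same holds under the stationary law with probability $1-O(1/N)$.

Next take $\theta=1/4$, $0<|j_0-j^-|\le D_0$ and $k=\lceil\log N/(26\log(1/|r|))\rceil+1$. At the time
\[ \bigl(t_{2k+1}+T(j^+)/2\bigr)N\ge(k-1)\tau N \]
that half of the lane lies in $\Omega_{2k}$. By Theorem 2(a), its density is $\rho(j_{2k})+O(\delta)$ w.o.p. By Theorem 2(c),
\[ |j_{2k}-j^-|=N^{-1/26+o(1)}\gg\delta . \]
The total variation distance at that time therefore tends to $1$. $\square$

\medskip
We note three consequences.
\begin{itemize}
\item For $r\ne0$, successive waves in Theorem 2(a) differ by much more than the error term for all $n\le\log N/(13\log(1/|r|))$ and large $N$. Every fixed reflection is thus present in the hydrodynamic limit. The amplitude decays with characteristic time $\tau N/\log(1/|r|)$, which is the exponential law predicted in \cite{Pop}.
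\item For $r>0$, Theorem 2(b) shows that a wall of any strength needs a time of order $N\log N$ to relax. For $r<0$ the waves in each lane alternate about the stationary density.
\item The bridge model with $\alpha<\min(\beta,1/2)$ has $0<r\le(\alpha/\beta)^2$. Its mixing time is of order $N\log N$ throughout this region.
\end{itemize}

\section{Conclusion}

We have derived infinite reflections of a domain wall from the stochastic dynamics of a two-species exclusion process, without factorization or a choice of viscosity. The word ``generic'' in the prediction of \cite{Pop} has an exact meaning in this model: the reflections are infinite in number precisely when $(\gamma_+-\alpha_+)(\gamma_--\alpha_-)\ne0$. In a finite system they multiply the mixing time by a factor of order $\log N$.

The proofs require (\ref{ld}) and the autonomy of each lane in the bulk, so the two-chain model of \cite{Pop} remains open. The individual waves are identified for walls of small but fixed strength, and the inner structure of the fronts is not resolved. The constants in Theorem 3 do not match. Since density fluctuations should be of order $N^{-1/2}$, we expect a cutoff at time $\tau N\log N/(2\log(1/|r|))$, but we have not proved it.

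\appendix*
\section{Stationary lanes}

The stationary weights of a lane are matrix products $\langle W|\cdots|V\rangle$, with $\mathsf D$ for a particle and $\mathsf E$ for a hole \cite{DEHP}. Here $\mathsf{DE}=\mathsf D+\mathsf E=:\mathsf C$ and $\mathsf D|V\rangle=\beta^{-1}|V\rangle$. With $Z_M=\langle W|\mathsf C^M|V\rangle$, the current is $Z_{M-1}/Z_M$. For $b<\min(1/2,\beta)$ it equals $q(b)+O(e^{-cM})$, and the density profile differs from $b$ by an exponentially decaying layer at the exit \cite{DEHP,SD}. This is (S1).

For (S2), note that
\[ \mathsf D^k\mathsf C=\mathsf D^{k+1}+\dots+\mathsf D^2+\mathsf C . \]
By induction, $\mathsf D\mathsf C^n|V\rangle$ is a polynomial in $\mathsf C$ of degree at most $n$ applied to $|V\rangle$. Its coefficients are nonnegative, independent of $b$, and have sum at most $e^{C(n+1)}$. Since $\mathsf E=\mathsf C-\mathsf D$, any word of length $\ell$ applied to $|V\rangle$ equals $\sum_{k\le\ell}c_k\mathsf C^k|V\rangle$ with $\sum|c_k|\le e^{C\ell^2}$. The probability of this word on the last $\ell$ sites is
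\[ \sum_kc_k\frac{Z_{M-\ell+k}}{Z_M}=\sum_kc_k\,j^{\ell-k}+O(e^{C\ell^2-cM}). \]
This defines $\nu_j$, the half-line measure of \cite{Lig}. It is stationary as a limit of stationary measures. The ordered coupling is a subsequential limit of the stationary ordered couplings of finite lanes.

The density at any site under $\nu_j$ is a polynomial in $j$ with nonnegative coefficients, bounded by $1$ for $j<q(m)$. By convexity its derivative on $[0,q(a')]$ is at most $1/(q(m)-q(a'))$. At the exit site the density is $j/\beta$.

\emph{Proof of Lemma 1.} The Bernoulli measure of density $b$ is stationary for the exit rate $1-b$. Lanes are monotone in the exit rate, so this measure has an ordered coupling with the stationary measure for the exit rate $\beta$. By (S1) the mean number of disagreements is $O(1)$. The maximal difference between the stationary and the flat heights therefore has mean $O(\sqrt M)$. It does not increase in time, so (S1) gives
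\[ \Exp H_x(t)=q(b)t-bx+O(\sqrt M),\qquad t\le M^2 . \]

Consider the martingale $\Exp[H_x(t)\mid H(s)]$, $0\le s\le t$. Let $d_y\ge0$ be its jump if $H_y$ is raised at time $s$. For fixed later clocks, raising a single $H_y(s)$ by one raises the minimum in (\ref{var}) by one if every geodesic ends at $y$, and leaves it unchanged otherwise. Hence $\sum_yd_y\le1$. The martingale thus has jumps at most $1$ and predictable quadratic variation at most $v=\max(1,\beta)\,t$. Freedman's inequality \cite{Free} bounds the probability of a deviation $u$ of such a martingale by $2\exp(-u^2/(2v+2u))$, which proves the lemma. $\square$

\end{document}
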